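# Finite subset spaces of spheres via the Koszul complex of $x^2=x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Mostovoy's computation of the rational homology of the finite subset spaces $\exp_nS^d$. Finite subsets are monomials in idempotent variables, and the Koszul complex of the relations $x^2=x$ reduces the theorem to a count. The proof uses nothing about configuration spaces. We also reprove Mostovoy's two integral theorems, correcting one case of the first and sharpening the second.

## 1. Introduction

Let $\exp_nX$ be the space of nonempty subsets of $X$ with at most $n$ elements, topologized as a quotient of $X^n$. Since $\exp_1X=X$, we assume $n\ge2$. The main theorem of [Mo] is the following.

**Theorem 1.** *Let $d\ge1$. The space $\exp_nS^d$ has the rational homology of $S^{nd}\vee S^{(n-1)d}$ if $d$ is even, and of $S^{\lfloor (n+1)/2\rfloor(d+1)-1}$ if $d$ is odd.*

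**Previous work.** Tuffley proved the cases $d=1$ [T1] and $d=2$ [T2], and Taamallah the case $n=4$ (see [Mo, §1]). To my knowledge, the only previous proof of the general case is Mostovoy's. It filters two auxiliary spaces by cardinality and joins the results by a cofibration sequence. It has three substantial inputs:

- the cohomology of the ordered configuration spaces of $\mathbb R^d$, with the multiplicities of the trivial and sign representations in every degree;
- Poincaré duality with twisted coefficients;
- the contractibility of the spaces of all finite subsets, which forces the differentials.

**What is new.** The proof in §2 needs none of these inputs and neither auxiliary space. Its algebraic input is that $y^2$ is not a zero divisor in $\mathbb Q[y]$. Its topological input is that swapping the factors of $S^d\wedge S^d$ has degree $(-1)^d$. The differential is explicit, and one count covers both parities of $d$, including $d=1$.

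In §3, which is not needed for Theorem 1, we prove the two integral theorems of [Mo] in the following form. Let $M$ be the group $\mathbb Z$, with permutations acting by $\mathrm{sgn}^d$. Let $C_n$ be the space of $n$-element subsets of $\mathbb R^d$. Its orientation system $\mathbb Z_\pm$ is trivial for even $d$.

**Theorem 2.** *Let $d\ge2$ and $0\le r<d$. Then*
$$H_{nd-r}(\exp_nS^d;\mathbb Z)\cong H^r(S_n;M),$$
*except that there is an additional summand $\mathbb Z$ when $d$ is odd, $n=3$ and $r=d-1$.*

**Theorem 3.** *Let $d\ge2$ and $n\ge3$. If $d$ is even, then*
$$H_{nd-d}(\exp_nS^d;\mathbb Z)\cong\mathbb Z\oplus\mathbb Z/(n-1)\oplus H^d(C_n;\mathbb Z).$$
*If $d$ is odd, then $H_{nd-d}(\exp_nS^d;\mathbb Z)$ is a subgroup of $H^d(C_n;\mathbb Z_\pm)$, of index $1$ for odd $n$ and index $2$ for even $n$.*

The additional summand in Theorem 2 is also asserted for $n=2$ in [Mo, Theorem 2]. That case is a slip, since by Theorem 1 the space $\exp_2S^d$ is a rational homology $d$-sphere for odd $d$. Theorem 3 sharpens [Mo, Theorem 3], which gives an extension for even $d$ and index at most $4$ for odd $d$.

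**Sources of the ideas.** Randal-Williams [RW], building on ideas of Banerjee, presents compactified configuration spaces by the relation $x^2=0$ and computes their rational homology with a Koszul complex. Our complex is a filtered analogue for $x^2=x$. A first instance of the latter relation appears in Kallel and Sjerve's computation for based subsets of size at most three [KS, Lemma 5.4]. The comparison with symmetric products in §3 extends their treatment of the top homology group.

**Conventions.** Throughout, $X$ is the simplicial set $\Delta^d/\partial\Delta^d$, with base point $*$. Functors of finite pointed sets are applied to $X$ in each simplicial degree. The functor $\exp_n$ is the colimit of the Cartesian powers of exponents $1,\dots,n$ along permutations and diagonals. Realization preserves finite products and colimits, so $|\exp_nX|=\exp_nS^d$. The homology of a simplicial vector space is taken with respect to the alternating sum of its face maps.

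## 2. Proof of Theorem 1

### Step 1. A resolution

Let $Y$ be a finite pointed set. Under union, the subsets of $Y$ form a basis of the algebra
$$A=\mathbb Q[x:x\in Y]/(x^2-x : x\in Y).$$
Let $A_n\subset A$ be the span of the subsets with at most $n$ elements, including the empty set. Write $p$ for the variable of the base point, and put $t=2p-1$ and $y_x=x-p$. In $A$ we have
$$t^2=1,\qquad y_x^2+ty_x=(x^2-x)-(p^2-p)=0 .$$
The monomials
$$t^\varepsilon\prod_{x\in T}y_x\qquad\bigl(\varepsilon\in\{0,1\},\ T\subset Y\setminus\{*\},\ \varepsilon+|T|\le n\bigr)\tag{1}$$
span $A_n$, as one sees by substituting $x=y_x+(t+1)/2$ in a product of distinct variables. There are $\dim A_n$ of them, so they form a basis.

Let $V=\mathbb QY/\mathbb Q*$ and
$$L^{a,b}=\mathrm{Sym}^aV\otimes\Lambda^bV .$$
Denote the class of $x$ by $y_x$ in $\mathrm{Sym}^1V$ and by $e_x$ in $\Lambda^1V$, so that $y_*=e_*=0$. Form the Koszul complex
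$$\mathbb Q[t]/(t^2-1)\otimes\mathrm{Sym}\,V\otimes\Lambda V,\qquad \delta e_x=y_x^2+ty_x ,$$
graded by the exterior degree $b$. Thus $\delta=\sigma+t\kappa$, where $\sigma$ and $\kappa$ are the odd derivations that kill $t$ and all $y_x$ and satisfy $\sigma e_x=y_x^2$ and $\kappa e_x=y_x$. They act as follows:
$$\sigma:t^\varepsilon L^{a,b}\to t^\varepsilon L^{a+2,b-1},\qquad t\kappa:t^\varepsilon L^{a,b}\to t^{1-\varepsilon}L^{a+1,b-1}.$$
Neither map raises the *weight* $\varepsilon+a+2b$, so
$$K_n=\bigoplus_{\varepsilon+a+2b\le n}t^\varepsilon L^{a,b}$$
is a subcomplex. The formula for $\delta e_x$ also holds for $x=*$. Hence $K_n$, and the evident surjection from its part with $b=0$ to $A_n$, are natural for all pointed maps of $Y$.

**Lemma 4.** *$K_n$ is a resolution of $A_n$.*

*Proof.* The complex $(\mathrm{Sym}\,V\otimes\Lambda V,\sigma)$ is the tensor product, over $x\ne*$, of the two-term complexes
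$$\mathbb Q[y_x]\xrightarrow{\ y_x^2\ }\mathbb Q[y_x].$$
It is therefore a resolution of $\mathrm{Sym}\,V/(y_x^2: x\in Y)$. Since $\sigma$ preserves both $\varepsilon$ and $a+2b$, the homology of $(K_n,\sigma)$ lies in degree $b=0$ and has the monomials (1) as a basis.

Now filter $(K_n,\delta)$ by $a+2b$. The map $t\kappa$ lowers this number, so the associated graded complex is $(K_n,\sigma)$. Hence the homology of $(K_n,\delta)$ also lies in degree $0$ and has dimension $\dim A_n$. It surjects onto $A_n$, so it is $A_n$. ∎

### Step 2. The terms of the resolution

Apply these functors to the simplicial sphere $X$. Each $L^{a,b}$ becomes a simplicial vector space. The space $L^{0,0}=\mathbb Q$ is constant.

**Lemma 5.** *Let $s\ge1$. Exactly two of the $L^{a,b}$ with $a+b=s$ have nonzero homology, namely the source and target of*
$$\kappa:L^{s-1,1}\to L^{s,0}\quad(d\text{ even}),\qquad\qquad \kappa:L^{0,s}\to L^{1,s-1}\quad(d\text{ odd}).$$
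*The homology of each is a single $\mathbb Q$ in degree $sd$, and $\kappa$ induces an isomorphism between them.*

*Proof.* The simplicial vector space $V^{\otimes s}$ consists of the reduced chains of $X^{\wedge s}$, a sphere of dimension $sd$. Its homology is therefore $\mathbb Q$ in degree $sd$, with $S_s$ acting by $\mathrm{sgn}^d$. Over $\mathbb Q$, the space $L^{a,b}$ is the direct summand of $V^{\otimes s}$ on which $S_a$ acts trivially and $S_b$ acts by sign. It contains the homology class exactly when $d$ is even and $b\le1$, or $d$ is odd and $a\le1$.

For even $d$, the map $\kappa:\mathrm{Sym}^{s-1}V\otimes V\to\mathrm{Sym}^sV$ is multiplication. It commutes with the projections from $V^{\otimes s}$, both of which are homology isomorphisms. For odd $d$, the map $\kappa:\Lambda^sV\to V\otimes\Lambda^{s-1}V$ followed by the wedge product is multiplication by $s$. In both cases $\kappa$ is nonzero on homology, hence an isomorphism. ∎

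### Step 3. The count

Consider the double complex $K_n(X)$, with Koszul degree $b$ and simplicial degree $q$. By Lemma 4, its total homology is the homology of $A_n(X)$, which is
$$H_*\bigl(\exp_nS^d\sqcup\{\emptyset\};\mathbb Q\bigr).$$
We compute it by the spectral sequence that takes simplicial homology first.

By Lemma 5, the first page has a basis consisting of $1$ and $t$, in bidegree $(0,0)$, together with one class for each source or target of weight at most $n$ in the list
$$t\kappa:\ t^{1-\varepsilon}L^{a-1,b+1}\longrightarrow t^\varepsilon L^{a,b}.\tag{2}$$
Here $\varepsilon\in\{0,1\}$, $s\ge1$, and $(a,b)$ is given by the table.

| | $(a,b)$ | $w=a+2b$ | total degree $sd+b$ of the target class |
|---|---|---|---|
| $d$ even | $(s,0)$ | $s$ | $sd$ |
| $d$ odd | $(1,s-1)$ | $2s-1$ | $s(d+1)-1$ |

The map $\sigma$ is zero on simplicial homology, because it changes $s$ and the homology lies in simplicial degree $sd$. So the first differential is $t\kappa$. By Lemma 5, it cancels the two classes in (2) whenever both are present.

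The target in (2) has weight $w+\varepsilon$, and the source has weight $w+2-\varepsilon\ge w+\varepsilon$. Thus no source survives, and a target survives exactly when
$$w+\varepsilon\le n<w+2-\varepsilon,\qquad\text{that is,}\qquad \varepsilon=0\ \text{ and }\ w\in\{n-1,n\}.$$
For even $d$, this gives $s=n-1$ and $s=n$, in total degrees $(n-1)d$ and $nd$. For odd $d$, it gives only $s=\lfloor (n+1)/2\rfloor$, in total degree $s(d+1)-1$.

Every later differential strictly lowers $b$ and strictly raises $q$. For even $d$, all surviving classes have $b=0$. For odd $d$, only one lies outside bidegree $(0,0)$. So all later differentials vanish. The classes $1$ and $t$ account for $H_0(\exp_nS^d)$ and the extra point $\emptyset$. This proves Theorem 1. ∎

## 3. The integral theorems

From now on $d\ge2$, homology has integer coefficients, and $m=(n-1)d$. Write $\mathrm{SP}^kX=X^k/S_k$, and regard its elements as multisets, written additively.

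A $q$-simplex $x\ne*$ of $X$ is a monotone surjection $\{0,\dots,q\}\to\{0,\dots,d\}$. It *jumps* at the $d$ places $i$ where $x(i-1)<x(i)$. The base point has no jumps. A tuple, multiset or set of $q$-simplices is nondegenerate exactly when every $i\in\{1,\dots,q\}$ is a jump of some member. Consequently:

> $(\dagger)$ A nondegenerate tuple, multiset or set in degree $q>(k-1)d$ has at least $k$ distinct members other than $*$.

**Lemma 6.** *Suppose a simplicial map restricts to a bijection between nondegenerate simplices in every degree greater than $\ell$. Then it induces isomorphisms on $H_q$ for $q>\ell+1$, and on the torsion subgroup of $H_{\ell+1}$.*

*Proof.* It is an isomorphism on normalized chains in degrees greater than $\ell$. In a complex of free abelian groups, $H_q$ has the same torsion as the cokernel of $\partial_{q+1}$. ∎

**Lemma 7.** *For a subgroup $G\subset S_k$ and $0\le r<d$, we have $H_{kd-r}(X^k/G)\cong H^r(G;M)$. For $G\subset G'$, the quotient map $X^k/G\to X^k/G'$ corresponds to the transfer.*

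*Proof.* Let $I^r$ be the group of normalized chains of $X^k$ in degree $kd-r$. By the Künneth formula,
$$0\to M\to I^0\to\dots\to I^d$$
is exact. By $(\dagger)$, the module $I^r$ is free over $\mathbb ZG$ for $r<d$, so it has no higher $G$-cohomology. Hence the complex of invariants $I^G$ computes $H^r(G;M)$ for $r<d$.

The complex of coinvariants $I_G$ is the normalized chain complex of $X^k/G$. The norm map $I_G\to I^G$ is bijective for $r<d$. It is injective in all degrees, because each $I^r$ is a permutation module. It therefore induces an isomorphism on $H^r$ for $r<d$. The norm maps carry the projection $I_G\to I_{G'}$ to $c\mapsto\sum_{g\in G'/G}gc$, which induces the transfer. ∎

### Proof of Theorem 2

By $(\dagger)$, the support map $\mathrm{SP}^nX\to\exp_nX$ satisfies the hypothesis of Lemma 6 with $\ell=m$. With Lemma 7, this proves the theorem for $r<d-1$. It also identifies the torsion of $H_{m+1}(\exp_nX)$ with the finite group $H^{d-1}(S_n;M)$.

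Theorem 1 gives the rank of $H_{m+1}$. For even $d$ it is zero. For odd $d$, the single rational class of positive degree lies in degree $nd-r$, where
$$r=k(d-1)+1\ \text{ if } n=2k,\qquad r=k(d-1)\ \text{ if } n=2k+1.$$
This equals $d-1$ only for $n=3$. ∎

### Proof of Theorem 3

We use Poincaré–Lefschetz duality and Steenrod's classical splitting theorem ([D]; see also [KS, §4]). The latter says that, for a connected complex $X$, the map
$$i:\mathrm{SP}^{n-1}X\to\mathrm{SP}^nX,\qquad D\mapsto D+*,$$
is split injective on integral homology.

Put $F=\exp_nX$ and $P=\mathrm{SP}^nX$. Let $B\subset F$ and $B'\subset P$ consist of the elements with fewer than $n$ distinct members other than $*$. Then $P/B'=F/B$, and $|F|\setminus|B|$ is the $nd$-manifold $C_n$. Duality gives
$$H_m(P,B')=H_m(F,B)\cong H^d(C_n;\mathbb Z_\pm).$$

**The connecting map of $(F,B)$.** Let $U=X\times\mathrm{SP}^{n-2}X=X^{n-1}/S_{n-2}$ and $W=\mathrm{SP}^{n-1}X$, and let $\tau:U\to W$ be the quotient map. There is a commutative square
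$$\begin{array}{ccc}
U\sqcup W&\xrightarrow{\ (j,\,i)\ }&B'\\
{\scriptstyle\tau\sqcup\mathrm{id}}\big\downarrow&&\big\downarrow{\scriptstyle\mathrm{supp}}\\
W\sqcup W&\longrightarrow&B
\end{array}$$
Here $j(x,D)=2x+D$. The bottom map is $D\mapsto\operatorname{supp}D$ on the first copy of $W$ and $D\mapsto\operatorname{supp}D\cup\{*\}$ on the second.

By $(\dagger)$, in degrees above $m-d$, every nondegenerate simplex in this square has exactly $n-1$ distinct members other than $*$. In $B'$, the remaining entry is either a repeat or $*$. So both horizontal maps satisfy the hypothesis of Lemma 6 with $\ell=m-d$.

Let $q=m$ if $d$ is even and $q=m-1$ if $d$ is odd. Then $q>\ell+1$, so
$$H_q(B')=H_q(U)\oplus H_q(W),\qquad H_q(B)=H_q(W)\oplus H_q(W).$$
Since $q>\dim\mathrm{SP}^{n-2}X$, every class in $H_q(U)$ is a cross product $[X]\times z$. The diagonal of $X$ sends $[X]$ to $[X]\times[*]+[*]\times[X]$. Hence $j_*=2i_*\tau_*$ as maps $H_q(U)\to H_q(P)$.

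As $i_*$ is injective, the kernel of $H_q(B')\to H_q(P)$ consists of the pairs $(c,-2\tau_*c)$. This kernel is the image of the connecting map of $(P,B')$. By naturality,
$$\operatorname{im}\bigl(H_{q+1}(F,B)\to H_q(B)\bigr)=\{(\tau_*c,\,-2\tau_*c):c\in H_q(U)\}.\tag{3}$$

**Odd $d$.** By Lemmas 6 and 7, $H_m(B)=H^0(S_{n-1};M)^2=0$. So $H_m(F)$ is a subgroup of $H_m(F,B)$, with quotient the group (3).

For $k\ge2$ we have
$$H^1(S_k;M)=(M\otimes\mathbb Q/\mathbb Z)^{S_k}=\tfrac12\mathbb Z/\mathbb Z.$$
For $n\ge4$, the transfer $\tau_*:H^1(S_{n-2};M)\to H^1(S_{n-1};M)$ is therefore multiplication by the index $n-1$ on $\mathbb Z/2$. For $n=3$ its source is zero. So the group (3) has order $1$ for odd $n$ and order $2$ for even $n$.

**Even $d$.** By Lemma 7, $\tau_*:H_m(U)\to H_m(W)$ is multiplication by $n-1$ on $\mathbb Z$. By (3), the kernel of $H_m(F)\to H_m(F,B)$ is
$$\mathbb Z^2/\langle(n-1)(1,-2)\rangle\cong\mathbb Z\oplus\mathbb Z/(n-1).$$
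It remains to show that $H_m(F)\to H_m(F,B)$ has a section.

The rational chains of $(F,B)$ form the part of $\mathrm{Sym}\,V/(y_x^2)$ of polynomial degree $n$. By the proof of Lemma 4, they are resolved by $\bigl(\bigoplus_{a+2b=n}L^{a,b},\sigma\bigr)$. By Lemma 5, only $L^{n,0}$ and $L^{n-2,1}$ contribute homology, in total degrees $nd$ and $m+1$. So $H_m(F,B)=H_m(P,B')$ is finite.

On the other hand, $H_{m-1}(B')$ is torsion-free by Lemmas 6 and 7, since $H^1(G;\mathbb Z)=0$ for finite $G$. The connecting map $H_m(P,B')\to H_{m-1}(B')$ therefore vanishes. Because $j_*=2i_*\tau_*$, the image of $H_m(B')$ in $H_m(P)$ is $i_*H_m(W)$. We obtain an exact sequence
$$0\to H_m(W)\xrightarrow{\ i_*\ }H_m(P)\to H_m(F,B)\to0,$$
which splits by Steenrod's theorem. Composing a section with $H_m(P)\to H_m(F)$ gives the required section. ∎

## References

[D] A. Dold, *Decomposition theorems for $S(n)$-complexes*, Ann. of Math. 75 (1962), 8–16.

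[KS] S. Kallel and D. Sjerve, *Remarks on finite subset spaces*, Homology Homotopy Appl. 11 (2009), 229–250; arXiv:0902.3773.

[Mo] J. Mostovoy, *Finite subset spaces of spheres*, arXiv:2603.01439 (2026).

[RW] O. Randal-Williams, *Configuration spaces as commutative monoids*, with an appendix with Q. P. Ho, arXiv:2306.02345.

[T1] C. Tuffley, *Finite subset spaces of $S^1$*, Algebr. Geom. Topol. 2 (2002), 1119–1145.

[T2] C. Tuffley, *Finite subset spaces of closed surfaces*, arXiv:math/0311371.
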